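\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\a{{\mathbf a}}
\def\e{{\mathbf e}}
\def\r{{\mathbf r}}
\def\v{{\mathbf v}}
\def\x{{\mathbf x}}
\def\y{{\mathbf y}}
\def\z{{\mathbf z}}
\def\A{{\mathbf A}}
\def\one{{\mathbf 1}}
\def\zero{{\mathbf 0}}
\def\ta{{\tilde{\mathbf a}}}
\def\tc{{\tilde{\mathbf c}}}
\def\Qc{{\mathcal Q}}
\def\Rc{{\mathcal R}}
\def\Qcs{{\mathcal Q^\star}}
\def\proj{{\mathbf P}_\Qc^\bot}
\def\spa{\mathrm{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Coherence-based\\ Partial Exact Recovery Condition for OMP/OLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herzet, Soussen, Idier and Gribonval proved that once Orthogonal Matching Pursuit (OMP) or Orthogonal Least Squares (OLS) has found $l$ atoms of a $k$-sparse representation, it finds the other $k-l$ whenever the dictionary coherence satisfies $\mu<1/(2k-l-1)$. They also proved that this bound is sharp. We give a short, self-contained proof of both statements, common to the two algorithms. Sufficiency comes from one triangle inequality, applied to the coefficients of a projected atom. Sharpness comes from one explicit vector in the regular simplex dictionary, where both algorithms simply pick the coefficient farthest from the mean.
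\end{abstract}

\section{Introduction}

In noiseless sparse recovery, one observes $\y=\A\x$, where the dictionary $\A\in\mathbb R^{m\times n}$ is known and $\x$ has only $k$ nonzero entries, and one looks for the support of $\x$. Orthogonal Matching Pursuit (OMP)~\cite{Pati} and Orthogonal Least Squares (OLS)~\cite{Chen} build this support greedily, one column (or atom) of $\A$ at a time.

Tropp~\cite{Tropp} showed that OMP makes no mistake if the coherence $\mu$ of $\A$ is below $1/(2k-1)$. The same guarantee holds for OLS by the work of Soussen \textit{et al.}~\cite{Soussen}, and an example of Cai, Wang and Xu~\cite{Cai} shows that the constant is optimal. Herzet, Soussen, Idier and Gribonval~\cite{HSIG} then asked how much is gained when the first $l$ choices are known to be correct. Their answer is the sharp condition
\begin{equation}
\mu<\frac{1}{2k-l-1}. \label{eq:main}
\end{equation}
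Their proof has three separate parts, one for OMP, one for OLS and one for sharpness. It involves six lemmas and three propositions, together with several results from~\cite{Tropp,Soussen}.

The purpose of this paper is to prove the same theorem with much less. Each direction is reduced to one lemma with a proof of a few lines. We use only orthogonal projections and the triangle inequality. References are given for credit, and no proof depends on them.

\section{Notations}

We write $\ip{\cdot}{\cdot}$ for the inner product, $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_1$ for the $\ell_1$ norm. The atoms $\a_1,\dots,\a_n$ have unit norm, and the coherence is $\mu=\max_{i\ne j}|\ip{\a_i}{\a_j}|$. For a set of indices $\Qc$, $\A_\Qc$ is the corresponding submatrix and $\proj$ is the orthogonal projector onto $\spa(\A_\Qc)^\bot$. The vectors $\e_i$ form the canonical basis, $\one_\Rc=\sum_{i\in\Rc}\e_i$, and $\one$ is the all-one vector. As in~\cite{HSIG}, ``Oxx'' stands for either OMP or OLS.

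\section{OMP and OLS}

Both algorithms start from $\Qc=\emptyset$ and add one index to $\Qc$ per iteration. Let $\r_\Qc=\proj\y$ be the residual. OMP adds an index $i$ maximizing $|\ip{\a_i}{\r_\Qc}|$, and OLS adds an index $i$ minimizing $\|\r_{\Qc\cup\{i\}}\|$.

To treat the two rules together, set
\[
\ta_i=\proj\a_i,\qquad
\tc_i=\begin{cases}\ta_i&\text{for OMP},\\ \ta_i/\|\ta_i\|&\text{for OLS},\end{cases}
\]
with $\tc_i=\zero$ when $\ta_i=\zero$. For OMP we have $\ip{\a_i}{\r_\Qc}=\ip{\tc_i}{\r_\Qc}$. For OLS, Pythagoras' theorem gives $\|\r_{\Qc\cup\{i\}}\|^2=\|\r_\Qc\|^2-\ip{\tc_i}{\r_\Qc}^2$. In both cases, therefore, Oxx selects an index maximizing the \emph{score}
\[
|\ip{\tc_i}{\r_\Qc}|.
\]
Indices that are already in $\Qc$ have score zero.

\section{Context and Main Result}

A $k$-term representation is an expression
\begin{equation}
\y=\sum_{i\in\Qcs}x_i\a_i,\qquad |\Qcs|=k,\qquad x_i\ne0\ \text{ for all } i\in\Qcs. \label{eq:y}
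\end{equation}
The atoms indexed by $\Qcs$ are called true, and the others wrong. In~\cite{HSIG}, a tie for the best score between a true and a wrong atom counts as a wrong selection. The proofs below are valid under this convention, and also under any fixed rule for breaking ties.

\begin{theorem}[Herzet \textit{et al.} {\cite[Theorem 3]{HSIG}}]\label{th:main}
Let $0\le l<k$. Suppose that Oxx, with input~\eqref{eq:y}, has selected $l$ true atoms in its first $l$ iterations. If $\mu<1/(2k-l-1)$, then it recovers $\Qcs$ in $k$ iterations.

Conversely, for some dictionary with $\mu=1/(2k-l-1)$ and some $k$-term representation, Oxx selects true atoms in iterations $1,\dots,l$ and a wrong atom in iteration $l+1$.
\end{theorem}

In~\cite{HSIG}, the direct part is deduced from the partial exact recovery condition of~\cite{Soussen}, which bounds a pseudo-inverse. That condition is checked through restricted isometry bounds on the projected dictionary for OMP, and through a recursion on its coherence for OLS. The converse combines an eigendecomposition with reachability lemmas and a sequence of small perturbations. The same authors later extended the theorem to initial supports containing wrong atoms~\cite{HSIG2}. For OMP with $l=0$, Wang and Shim~\cite{WangShim} gave a simple proof.

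The work closest to ours is that of Herzet, Dr\'emeau and Soussen~\cite{HDS}. They study OMP and OLS in parallel through the correlations between projected atoms, and their Theorem~3, which exploits the decay of the coefficients, contains the direct part of Theorem~\ref{th:main}. The comparison of scores in Section~\ref{sec:SC} is of this kind and follows the classical largest-coefficient argument (see, \textit{e.g.},~\cite{DET}). We do not claim it as new.

The simplification lies in two other places. First, we do not estimate the norms and the inner products of projected atoms separately in terms of $\mu$. We compare both with a single $\ell_1$ norm, which cancels without being computed (Lemma~\ref{lem:key}). Second, we write the extremal dictionary of~\cite{Cai,HSIG} in coordinates in which the whole run of Oxx can be read off (Lemma~\ref{lem:simplex}). Section~\ref{sec:SC} proves the direct part of Theorem~\ref{th:main}, and Section~\ref{sec:NC} proves the converse.

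\section{Sufficient condition for Oxx at iteration $l$}\label{sec:SC}

The direct part follows from a statement about a single iteration.

\begin{proposition}\label{prop:step}
Let $\y$ be as in~\eqref{eq:y}, and let the current support $\Qc$ satisfy $|\Qc|=t$ and $|\Qcs\setminus\Qc|=s\ge1$. If $(2s+t-1)\mu<1$, then every index with maximal score belongs to $\Qcs\setminus\Qc$.
\end{proposition}

Indeed, suppose that $t$ true atoms have been selected after $t$ iterations, with $l\le t<k$. Then $s=k-t$ and $2s+t-1=2k-t-1\le 2k-l-1$. Under~\eqref{eq:main}, Proposition~\ref{prop:step} shows that the next iteration adds a new true atom. Applying this for $t=l,\dots,k-1$ proves the direct part of Theorem~\ref{th:main}.

The proposition rests on the following lemma, which is proved in Appendix~\ref{app:SC}.

\begin{lemma}\label{lem:key}
Let $|\Qc|=t$ with $t\mu<1$, and put $\nu=\mu/(1-t\mu)$. For all $i\notin\Qc$ and $j\ne i$,
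\begin{equation}
\ip{\tc_i}{\ta_i}>0\qquad\text{and}\qquad|\ip{\tc_j}{\ta_i}|\le\nu\,\ip{\tc_i}{\ta_i}. \label{eq:key}
\end{equation}
\end{lemma}

\begin{IEEEproof}\emph{(Proposition~\ref{prop:step})}
The hypothesis gives $t\mu<1$ and $(2s-1)\nu<1$. Projecting~\eqref{eq:y} yields, for every $j$,
\[
\ip{\tc_j}{\r_\Qc}=\sum_{i\in\Qcs\setminus\Qc}x_i\ip{\tc_j}{\ta_i}.
\]
Let $M>0$ be the largest value of $|x_i|\ip{\tc_i}{\ta_i}$ over $i\in\Qcs\setminus\Qc$, and let it be attained at $i=p$. By~\eqref{eq:key}, each term of the sum with $i\ne j$ has absolute value at most $\nu M$. Hence, for every $j\notin\Qcs\setminus\Qc$,
\[
|\ip{\tc_p}{\r_\Qc}|\ \ge\ M-(s-1)\nu M\ >\ s\nu M\ \ge\ |\ip{\tc_j}{\r_\Qc}|,
\]
so $j$ does not have maximal score.
\end{IEEEproof}

The inequality~\eqref{eq:key} can also be extracted from the estimates in~\cite[Proposition~2 and Lemmas~1 and~4]{HSIG}. What is different here is its direct proof, and its use in place of all the other intermediate results.

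\section{Worst-case necessary condition for Oxx at iteration $l$}\label{sec:NC}

Let $n=2k-l$, and take as atoms the vertices of a regular simplex:
\begin{equation}
\a_i=\alpha\Bigl(\e_i-\frac1n\one\Bigr)\in\mathbb R^n,\qquad \alpha=\sqrt{\frac{n}{n-1}},\qquad i=1,\dots,n. \label{eq:simplex}
\end{equation}
They have unit norm, they sum to zero, and $\ip{\a_i}{\a_j}=-1/(n-1)$ for $i\ne j$. Thus $\mu=1/(2k-l-1)$. They lie in the hyperplane $\one^\bot$, where they form, up to an isometry, the $(n-1)\times n$ dictionary of~\cite{HSIG}, itself adapted from~\cite{Cai}.

On this dictionary, Oxx picks the remaining coefficient that is farthest from the mean of the remaining coefficients. This is the content of the next lemma, which is proved in Appendix~\ref{app:NC}.

\begin{lemma}\label{lem:simplex}
Let $\A$ be given by~\eqref{eq:simplex} and let $\y=\A\x$. Suppose that $\Rc=\{1,\dots,n\}\setminus\Qc$ has at least two elements, and let $\bar x_\Rc$ be the mean of the $x_i$, $i\in\Rc$. Then the score of $i\in\Rc$ is $\beta\,|x_i-\bar x_\Rc|$, where $\beta>0$ does not depend on $i$.
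\end{lemma}

\begin{IEEEproof}\emph{(Theorem~\ref{th:main}, converse part)}
Let $\y=\A\x$ with
\[
\x=(\underbrace{3^l,\,3^{l-1},\dots,\,3}_{l},\ \underbrace{1,\dots,1}_{k-l},\ \underbrace{0,\dots,0}_{k-l})^T .
\]
We first show by induction that iteration $t$ selects the index $t$, for $1\le t\le l$. At that iteration, $\Rc=\{t,\dots,n\}$. The entries $x_t$ and $x_n=0$ have mean $x_t/2$. The other entries indexed by $\Rc$, of which there is at least one (namely $x_k$), lie in $[0,x_t/3]$. So $0\le\bar x_\Rc<x_t/2$, and
\[
|x_i-\bar x_\Rc|<x_t/2<x_t-\bar x_\Rc\qquad\text{for all } i>t.
\]
By Lemma~\ref{lem:simplex}, $t$ is the only index with maximal score.

At iteration $l+1$, the remaining entries are $k-l$ ones and $k-l$ zeros. All remaining atoms therefore have the same positive score, and Oxx selects some $j>l$. Since $\A\one=\zero$, we have $\y=\A\x=\A(\x-\one)$. These are two $k$-term representations, with supports
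\[
\{1,\dots,k\}\qquad\text{and}\qquad\{1,\dots,l\}\cup\{k+1,\dots,n\}.
\]
Both supports contain $1,\dots,l$, and only one contains $j$. Taking the other as $\Qcs$, the first $l$ selected atoms are true and the next one is wrong.
\end{IEEEproof}

The final ambiguity between two representations is the device of~\cite{Cai,HSIG}. Using geometric decay to control the selections of Oxx is also a familiar idea (see~\cite{DW,HDS}).

\section{Conclusions}

Both directions of the theorem of~\cite{HSIG} follow from two elementary lemmas that apply to OMP and OLS alike. Restricted isometry bounds, pseudo-inverses, eigenvalues and perturbation arguments are not needed.

Proposition~\ref{prop:step} does not assume $\Qc\subset\Qcs$. If $\Qc$ contains $g<k$ true atoms and $b$ wrong ones, then $2s+t-1=2k-g+b-1$, and this number decreases with each correct selection. The same argument therefore proves that Oxx, started from $\Qc$, selects the $k-g$ missing atoms as soon as $\mu<1/(2k-g+b-1)$. This is the more general guarantee for Oxx obtained in~\cite{HSIG2}.

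\appendices

\section{Proof of the result of section~\ref{sec:SC}}\label{app:SC}

\begin{IEEEproof}\emph{(Lemma~\ref{lem:key})}
Since $\a_i-\ta_i\in\spa(\A_\Qc)$, we can write $\ta_i=\A\z$ with $z_i=1$ and $\z$ supported in $\Qc\cup\{i\}$. For every index $p$, we have $\ip{\ta_p}{\ta_i}=\ip{\a_p}{\A\z}=z_p+\sum_{q\ne p}z_q\ip{\a_p}{\a_q}$, so that
\begin{equation}
\bigl|z_p-\ip{\ta_p}{\ta_i}\bigr|\le\mu\bigl(\|\z\|_1-|z_p|\bigr). \label{eq:tri}
\end{equation}
Sum~\eqref{eq:tri} over the $t+1$ indices $p\in\Qc\cup\{i\}$. As $\ta_p=\zero$ for $p\in\Qc$, this gives $\|\z\|_1-\|\ta_i\|^2\le t\mu\|\z\|_1$, that is,
\[
\|\ta_i\|^2\ge(1-t\mu)\|\z\|_1>0.
\]
In particular, $\ip{\tc_i}{\ta_i}>0$. If $j\in\Qc$, then $\tc_j=\zero$ and there is nothing more to prove. If $j\notin\Qc\cup\{i\}$, then $z_j=0$, and~\eqref{eq:tri} with $p=j$ gives
\[
|\ip{\ta_j}{\ta_i}|\le\mu\|\z\|_1\le\nu\|\ta_i\|^2 .
\]
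This is~\eqref{eq:key} for OMP. Exchanging $i$ and $j$ and taking the geometric mean of the two bounds yields $|\ip{\ta_j}{\ta_i}|\le\nu\|\ta_i\|\,\|\ta_j\|$, which is~\eqref{eq:key} for OLS.
\end{IEEEproof}

Inequality~\eqref{eq:tri} is the standard diagonal dominance estimate for a Gram matrix, as applied to null vectors in~\cite{GN}. It is effective here because a projected atom is orthogonal to all but one of the atoms used to write it.

\section{Proof of the result of section~\ref{sec:NC}}\label{app:NC}

\begin{IEEEproof}\emph{(Lemma~\ref{lem:simplex})}
For $i\in\Rc$, let
\[
\v=\a_i-\frac1{|\Rc|}\sum_{p\in\Rc}\a_p=\alpha\Bigl(\e_i-\frac{1}{|\Rc|}\one_\Rc\Bigr).
\]
The entries of $\v$ vanish on $\Qc$ and sum to zero, so $\v$ is orthogonal to $\a_q$ for every $q\in\Qc$. Moreover, $\a_i-\v=-\frac1{|\Rc|}\sum_{q\in\Qc}\a_q$ lies in $\spa(\A_\Qc)$. Hence $\ta_i=\v$, and its norm is positive and independent of $i$. Finally, $\y$ differs from $\alpha\x$ by a multiple of $\one$, so
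\[
\ip{\ta_i}{\r_\Qc}=\ip{\v}{\y}=\alpha\ip{\v}{\x}=\alpha^2(x_i-\bar x_\Rc).
\]
The claim follows, with $\beta=\alpha^2$ for OMP and $\beta=\alpha^2/\|\v\|$ for OLS.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Pati} Y.~C. Pati, R.~Rezaiifar, and P.~S. Krishnaprasad, ``Orthogonal matching pursuit: Recursive function approximation with applications to wavelet decomposition,'' in \emph{Proc. 27th Asilomar Conf. Signals, Systems and Computers}, 1993, pp.~40--44.

\bibitem{Chen} S.~Chen, S.~A. Billings, and W.~Luo, ``Orthogonal least squares methods and their application to non-linear system identification,'' \emph{Int. J. Control}, vol.~50, no.~5, pp.~1873--1896, 1989.

\bibitem{Tropp} J.~A. Tropp, ``Greed is good: Algorithmic results for sparse approximation,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~10, pp.~2231--2242, 2004.

\bibitem{Soussen} C.~Soussen, R.~Gribonval, J.~Idier, and C.~Herzet, ``Joint $k$-step analysis of Orthogonal Matching Pursuit and Orthogonal Least Squares,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~5, pp.~3158--3174, 2013. arXiv:1111.0522.

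\bibitem{Cai} T.~T. Cai, L.~Wang, and G.~Xu, ``Stable recovery of sparse signals and an oracle inequality,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~7, pp.~3516--3522, 2010.

\bibitem{HSIG} C.~Herzet, C.~Soussen, J.~Idier, and R.~Gribonval, ``Coherence-based partial exact recovery condition for OMP/OLS,'' arXiv:1211.7283, 2012.

\bibitem{HSIG2} C.~Herzet, C.~Soussen, J.~Idier, and R.~Gribonval, ``Exact recovery conditions for sparse representations with partial support information,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, pp.~7509--7524, 2013. arXiv:1305.4008.

\bibitem{WangShim} J.~Wang and B.~Shim, ``A simple proof of the mutual incoherence condition for orthogonal matching pursuit,'' arXiv:1105.4408, 2011.

\bibitem{HDS} C.~Herzet, A.~Dr\'emeau, and C.~Soussen, ``Relaxed recovery conditions for OMP/OLS by exploiting both coherence and decay,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~1, pp.~459--470, 2016. arXiv:1401.7533.

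\bibitem{DET} D.~L. Donoho, M.~Elad, and V.~N. Temlyakov, ``Stable recovery of sparse overcomplete representations in the presence of noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~1, pp.~6--18, 2006.

\bibitem{DW} M.~A. Davenport and M.~B. Wakin, ``Analysis of orthogonal matching pursuit using the restricted isometry property,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, pp.~4395--4401, 2010.

\bibitem{GN} R.~Gribonval and M.~Nielsen, ``Sparse representations in unions of bases,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~12, pp.~3320--3325, 2003.

\end{thebibliography}

\end{document}
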